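\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ii}{\mathbb{I}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\begin{document}

\begin{center}
{\bf Optimal Rates for Exponential Approximation by Stein's Method, and
Gamma Limits for Graph Spectra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}


{\bf Abstract}: Berry-Ess\'{e}en bounds for the exponential and gamma laws
are proved for pairs of identically distributed random variables, with no
exchangeability or boundedness assumption. For the exponential law they give
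the best possible rate under every $L^q$ bound on a conditional moment of the
increment of order $p>2$. As an application, the spectrum of the
Bernoulli-Laplace chain with $n$ balls is shown to be within $60/\sqrt n$ of
a gamma law, whatever the number of urns. The error is asymptotic to
$(en)^{-1/2}$ for two urns, and has exact order $1/n$ for any fixed number of
urns from six on.

\section{Introduction}

This paper strengthens the Berry-Ess\'{e}en bounds of Chatterjee, Fulman and
R\"{o}llin \cite{CFR}, together with their application to graph spectra.
Throughout, $(W,W')$ is a pair of non-negative random variables with the same
law, the increment $D:=W'-W$ is square integrable, and $\lambda>0$ is a
constant. For a target random variable $Z$ we write
\[
\eta:=\sup_t|\pp(W\le t)-\pp(Z\le t)|,\qquad \mu_j:=\lambda^{-1}\ee(D^j|W).
\]
The size of the increment is measured by a function $\Delta\ge0$ of $(W,W')$,
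specified in each theorem, and for $\delta\ge0$ we put
\[
\beta(\delta):=\lambda^{-1}\sup_U\ee\bigl(\Delta^2\,
\ii[\Delta>\delta,\ \Delta\ge U]\bigr).
\]
The supremum is over random variables $U\in[0,\infty]$, on any extension of
the probability space, which are conditionally independent of $W'$ given $W$
and satisfy $\pp(U\le s)\le s$ for all $s\ge0$. One should think of $\beta$
as a third moment: if $\Delta$ is independent of $W$, then
$\beta(0)=\lambda^{-1}\ee(\Delta^2\wedge\Delta^3)$.

\begin{theorem}\label{thm1}
Let $Z\sim\mathrm{Exp}(1)$, $\Delta=|D|$ and
\[
\eps:=\ee\bigl|(\mu_1+1)\ii[W>0]\bigr|+\ee\bigl|\tfrac12\mu_2-1\bigr|.
\]
Then for every $\delta\ge0$,
\[
\eta\le\max\{3\delta,\ 2\eps+16\beta(\delta)\}.
\]
\end{theorem}

\begin{theorem}\label{thm2}
Let $Z$ have the gamma density $x^{r-1}e^{-x}/\Gamma(r)$ with $r\ge1$, and
suppose that $\ee((r-W)^+)^2\le r$, which is automatic for $r=1$. Fix $a>0$,
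and let $\Delta=|D|/\sqrt{W\vee a}$ and
\[
\eps:=\pp(Z\le a)+\frac{3}{\sqrt r}\,\ee|\mu_1+W-r|
+\ee\frac{|\frac12\mu_2-W|}{W\vee a}.
\]
Then for every $\delta\ge0$,
\begin{equation}\label{g1}
\eta\le\max\{12\delta,\ 3\eps+180\beta(\delta)\}.
\end{equation}
If the pair is exchangeable and $\ee|D|^3<\infty$, then also
\begin{equation}\label{g2}
\eta\le\eps+2\Bigl(\ee\frac{|\mu_1|}{W\vee a}\Bigr)^{1/2}
\Bigl(\ee\frac{|\mu_3|}{W\vee a}\Bigr)^{1/2}.
\end{equation}
\end{theorem}

The next result turns these bounds into rates, and shows that the rates
obtained from Theorem \ref{thm1} cannot be improved.

\begin{theorem}\label{thm3}
Let $p>2$, $1\le q\le\infty$ and $\alpha:=p-2+1/q$. For $0<M\le\frac12$ put
\[
\omega(M):=\begin{cases}
M&\text{if }\alpha<1,\\
M\,(\log\frac1M)^{1-1/q}&\text{if }\alpha=1,\\
M^{1/\alpha}&\text{if }\alpha>1.
\end{cases}
\]
There are constants $C,c>0$, depending only on $p$ and $q$, such that:
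\begin{enumerate}
\item In the setting of Theorem \ref{thm1} or Theorem \ref{thm2}, the condition
\begin{equation}\label{mom}
\bigl\|\lambda^{-1}\ee(\Delta^p|W)\bigr\|_q\le M
\end{equation}
implies that $\eta\le C(\eps+\omega(M))$.
\item In the setting of Theorem \ref{thm1}, there are pairs satisfying
\eqref{mom} with $M$ arbitrarily small, for which $\eps=0$ and
$\eta\ge c\,\omega(M)$.
\end{enumerate}
\end{theorem}

For instance, $\ee(|D|^3|W)\le\lambda M$ gives the rate $M\log(1/M)$, and the
logarithm is necessary.

We now compare these statements with earlier work. With the same $\eps$ as in
Theorem \ref{thm1}, Theorem 1.1 of \cite{CFR} bounds the error at $t$ by
\[
\eps+\tfrac1{6\lambda}\ee|D|^3
+\tfrac1{2\lambda}\ee\bigl(D^2\ii[|W-t|\le|D|]\bigr).
\]
The last term involves the unknown law of $W$ near $t$. It is estimated in
\cite{CFR} by truncation, or from upper and lower bounds on $\ee(D^2|W)$
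together with upper bounds on $\ee(D^4|W)$. Theorem 1.2 of \cite{CFR} treats
exact linear regression with $r=1$, and its bound blows up as $t\to0$. Fulman
and Ross \cite{FR} obtained a bound which is uniform in $t$, but by a
smoothing argument which takes roots of the error terms. Chatterjee and Shao
\cite{CS} treated bounded exchangeable pairs, and D\"{o}bler and Peccati
\cite{DP} treated gamma approximation for smooth test functions. That equality
in law can replace exchangeability was observed by R\"{o}llin \cite{Ro}, whose
normal bound for unbounded $D$ corresponds to the case $p=3$, $q=1$ above.

The strongest general Kolmogorov bound we know for unbounded pairs is that of
Shao and Zhang \cite{SZ}; see \cite{LLWC} for a non-uniform version. It
concerns exchangeable pairs with nearly constant $\mu_2$, and its remainder is
$\lambda^{-1}\ee\bigl|\ee(D|D|\,|\,W)\bigr|$. Inequality \eqref{g2} carries
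their idea over to the gamma law. The other bounds above are of a different
nature: the examples in Section \ref{v1} show that without exchangeability,
this remainder and $\eps$ do not control $\eta$ at all.

Our example is the Bernoulli-Laplace chain with many urns, whose mixing was
studied in \cite{Sc} (see also \cite{Sh}). There are $d\ge2$ urns, each holding
$m$ of $n=dm$ labelled balls. A step consists of switching a uniformly chosen
pair of balls from different urns.

\begin{theorem}\label{thm4}
Let $\tau$ be a uniformly chosen eigenvalue of this chain, counted with
multiplicity. Let $r=\binom d2$ and $W:=r(m\tau+1)$, and let $Z$ have the
gamma law with parameter $r$.
\begin{enumerate}
\item For all $d\ge2$ and $m\ge1$,
\[ \frac1{10n}\le\eta\le\frac{60}{\sqrt n}. \]
\item If $d=2$, then $\eta=(en)^{-1/2}+O(1/n)$.
\item If $d\ge6$, then $\eta\le C_d/n$, where $C_d$ depends only on $d$. For
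$d=5$ one has $\eta=O(n^{-1}\log^2n)$, and for $d=4$ one has
$\eta=O(n^{-3/4}\log n)$.
\end{enumerate}
\end{theorem}

To our knowledge, only the two extreme cases were known. For $d=2$ the
exponential limit is due to Hora \cite{Ho}. Theorem 1.4 of \cite{CFR} gives
$\eta\le C/\sqrt n$ with $C$ unspecified, and the lower bound
$2e^{-2}/\sqrt n+O(1/n)$ along a subsequence. For $d=n$ the chain is the random
transposition walk and $Z$ is within $O(1/n)$ of a normal law, so part 1
recovers the $n^{-1/2}$ rate of \cite{ShSu} and \cite{F1} in Kerov's central
limit theorem \cite{Ke}. We do not determine the exact order of $\eta$ for
$d=3,4,5$, nor whether $C_d$ can be taken independent of $d$.

Section \ref{v1} contains the proofs of Theorems \ref{thm1} and \ref{thm3}, and
Section \ref{v2} that of Theorem \ref{thm2}. Section \ref{ex} proves Theorem
\ref{thm4}. Its upper bound for all $d$ comes from Theorem \ref{thm2}, while
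part 3 is a lattice point problem and is treated by Fourier analysis. Appendix
\ref{app} supplies the estimate for Kostka numbers which is needed there.

\section{Berry-Ess\'{e}en Bound for the Exponential Law: Constant Drift}
\label{v1}

This section proves Theorems \ref{thm1} and \ref{thm3}. The main point is that
the remainder in Stein's method comes from jumps across a level $x$, and that
the mean overshoot of these jumps is determined exactly by the drift. For
$x\ge0$ let $C_x$ be the event $\{W\wedge W'\le x<W\vee W'\}$, and define
\[
L(x):=\frac1\lambda\ee\bigl(|W'-x|\,\ii[C_x]\bigr),\qquad
T(x):=\frac1{2\lambda}\ee\bigl(\sgn(D)(W'-x)^2\,\ii[C_x]\bigr).
\]

{\it Remarks:}
\begin{enumerate}
\item If $\eps=0$ in Theorem \ref{thm1}, the next lemma shows that
$L(x)=\pp(W>x)$. This is the equilibrium density used for exponential
approximation by Pek\"{o}z and R\"{o}llin \cite{PR}.
\item Part 2 of the lemma uses the antiderivative device of \cite{Ro}, and
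part 3 uses the antisymmetry argument of \cite{SZ}. We will bound
probabilities of intervals in terms of $\eta$ itself, as in the recursive
arguments of \cite{RR} and \cite{CR}.
\end{enumerate}

\begin{lemma}\label{cross}
\begin{enumerate}
\item $L(x)=-\ee(\mu_1\ii[W>x])=\ee(\mu_1\ii[W\le x])$.
\item Let $f$ be bounded and absolutely continuous on $[0,\infty)$, with a
left-continuous derivative $f'$ of bounded variation. Then
\[
\ee\bigl(\mu_1f(W)+\tfrac12\mu_2f'(W)\bigr)=-\int T(x)\,df'(x).
\]
\item If the pair is exchangeable and $\ee|D|^3<\infty$, then
\[
2|T(x)|\le\lambda^{-1}\ee\bigl(D|D|\,\ii[W\le x]\bigr)
\le\sqrt{\ee(\mu_1\ii[W\le x])\,\ee(\mu_3\ii[W\le x])}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For Lipschitz $G$ one has $\ee(G(W')-G(W))=0$, as is seen by truncating $G$ and
using dominated convergence. In particular $\ee D=0$. Part 1 now follows from
\[
(W'-x)^+-(W-x)^+=D\,\ii[W>x]+|W'-x|\,\ii[C_x].
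\]
Part 2 follows in the same way from Taylor's formula, written as
\[
\int_W^{W'}f(y)\,dy=Df(W)+\frac{D^2}2f'(W)
+\frac{\sgn(D)}2\int(W'-x)^2\,\ii[C_x]\,df'(x).
\]
For part 3, exchangeability gives
\[
2\lambda T(x)=\ee\bigl(((W'-x)^2-(W-x)^2)\,\ii[W\le x<W']\bigr),
\]
so that $2\lambda|T(x)|\le\ee(D^2\ii[W\le x<W'])$. Apply the Cauchy-Schwarz
inequality to $D^2=D^{1/2}D^{3/2}$ on this event. Finally, for $h(D)$ equal to
$D$, $D|D|$ or $D^3$, exchangeability gives $\ee(h(D)\ii[W\le x,W'\le x])=0$.
Hence $\ee(h(D)\ii[W\le x<W'])=\ee(h(D)\ii[W\le x])$.
\end{proof}

Large jumps will be handled by the following observation.

\begin{lemma}\label{large}
Let $\delta>0$ and $N\ge1$. Let $V\ge0$ be a function of $W$ such that
$\pp(V\le s)\le Ns$ for all $s\ge\delta$. Then
$\lambda^{-1}\ee(\Delta^2\ii[\Delta>\delta,\ \Delta\ge V])\le N\beta(\delta)$.
\end{lemma}

\begin{proof}
Using an independent coin, let $U=V\vee\delta$ with probability $1/N$ and
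$U=\infty$ otherwise. This $U$ is allowed in the definition of $\beta(\delta)$.
\end{proof}

{\sc Proof of Theorem \ref{thm1}} Fix $t>0$. As in \cite{CFR}, take
$f(x)=e^{-(t-x)^+}-e^{-t}$, so that $f'(x)=e^{x-t}\ii[x\le t]$ and
$f'(x)-f(x)=\ii[x\le t]-\pp(Z\le t)$. Both $f$ and $f'$ take values in $[0,1]$,
and $f(0)=0$. Part 2 of Lemma \ref{cross} therefore gives
\begin{equation}\label{point}
\Bigl|\pp(W\le t)-\pp(Z\le t)-T(t)+\int_0^te^{x-t}T(x)\,dx\Bigr|\le\eps,
\end{equation}
and so
\begin{equation}\label{sup}
\eta\le\eps+2\sup_{x\ge0}|T(x)|.
\end{equation}

We may suppose that $\eta>2\eps$ and that $\delta_0:=\eta/3>\delta$. Then
$\eps<\frac12$, and part 1 of Lemma \ref{cross} gives $L(x)\le1+\eps\le\frac32$.
On $C_x$ both $|W'-x|$ and $|W-x|$ are at most $|D|$. Splitting according to
whether $|D|\le\delta_0$, we get
\[
2|T(x)|\le\delta_0L(x)
+\lambda^{-1}\ee\bigl(D^2\ii[|D|>\delta_0,\ |D|\ge|W-x|]\bigr).
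\]
For $s\ge\delta_0$ one has $\pp(|W-x|\le s)\le2s+2\eta\le8s$. By Lemma
\ref{large} and \eqref{sup}, it follows that
$\eta\le\eps+\eta/2+8\beta(\delta_0)$. Since $\beta(\delta_0)\le\beta(\delta)$,
the theorem follows. \hfill$\Box$

\medskip

{\sc Proof of Theorem \ref{thm3}, part 1} Let $q'$ be conjugate to $q$, and let
$0<\delta<1$. Every $U$ in the definition of $\beta$ is stochastically at least
as large as a uniform variable on $(0,1)$. Conditional independence and
H\"{o}lder's inequality give
\[
\beta(\delta)\le\sup_U\ee\bigl(\lambda^{-1}\ee(\Delta^p|W)(U\vee\delta)^{2-p}\bigr)
\le M\,\bigl\|(s\vee\delta)^{2-p}\bigr\|_{L^{q'}((0,1),ds)}.
\]
The last norm is at most $C$ if $\alpha<1$, at most
$(1+\log\frac1\delta)^{1-1/q}$ if $\alpha=1$, and at most $C\delta^{1-\alpha}$
if $\alpha>1$. Now apply Theorem \ref{thm1} or \eqref{g1}, with $\delta=M$ in
the first two cases and $\delta=M^{1/\alpha}$ in the third. \hfill$\Box$

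\medskip

{\sc Proof of Theorem \ref{thm3}, part 2} Let $\sigma:\rr\to[0,\frac12]$ be
non-increasing on $(0,\frac1{12}]$ and zero elsewhere, with $I:=\int\sigma>0$.
Let $1/h$ be a large integer, and put $\lambda=h^2/4$. Define a Markov chain on
$\{0,h,2h,\dots\}$ as follows. From $w>0$, writing $v=1-w$, it moves
\begin{align*}
&\text{to $w\pm h$ with probability }
\lambda\Bigl(\frac{1-\sigma(v)}{h^2}\mp\frac1{2h}\Bigr),\\
&\text{and, if $v>0$, to each of $w\pm2v$ with probability }
\frac{\lambda\sigma(v)}{4v^2}.
\end{align*}
From $0$ it moves to $h$ with probability $2\lambda/h^2$. In all other cases it
stays put. The chain is irreducible and has drift $-\lambda$ away from $0$, so
it is positive recurrent by Foster's criterion. Let $W,W'$ be consecutive
states in equilibrium. Then $\mu_1=-1$ on $\{W>0\}$ and $\mu_2=2$, so $\eps=0$.
With $V=1-W$,
\begin{equation}\label{exmom}
\lambda^{-1}\ee(|D|^p|W)\le2\sigma(V)|2V|^{p-2}+2h^{p-2}.
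\end{equation}

The jumps from $1-v$ to $1+v$ contribute $\ee\sigma(V)/8$ to $T(1)$. The only
downward jump in $C_1$ ends at $1$, and contributes nothing. Hence
$T(1)\ge\ee\sigma(V)/8$. On the other hand, \eqref{exmom} with $p=3$ gives
\[
\int_0^\infty|T(x)|\,dx\le\frac{\ee|D|^3}{6\lambda}
\le\frac{\ee\sigma(V)}{18}+\frac h3.
\]
Thus \eqref{point} at $t=1$ shows that $\eta\ge\frac5{72}\ee\sigma(V)-\frac h3$.
Since $\sigma$ has total variation at most $1$, we have
$\ee\sigma(V)\ge\ee\sigma(1-Z)-\eta\ge I/e-\eta$. Therefore
\begin{equation}\label{exlow}
\eta\ge I/50\qquad\text{for all sufficiently small }h.
\end{equation}

It remains to choose $\sigma$. Let $\delta$ be small, and take $h$ small enough
in terms of $\delta$ that the last term of \eqref{exmom} is negligible.

If $\alpha<1$, take $\sigma=\delta$ on $(0,\frac1{12}]$. Then $I=\delta/12$, and
\eqref{mom} holds with $M=C\delta$.

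If $\alpha>1$, take $\sigma=\frac12$ on $(0,\delta]$ and zero elsewhere, so
$I=\delta/2$. Since $|D|\le2\delta$, Theorem \ref{thm1} gives $\eta\le6\delta$.
Hence $\pp(0<V\le\delta)\le13\delta$, and \eqref{mom} holds with
$M=C\delta^\alpha$.

If $\alpha=1$, take $\sigma(v)=\min(\frac12,\delta/v)$ on $(0,\frac1{12}]$, so
$I$ has order $\delta\log\frac1\delta$. Here
$\lambda^{-1}\ee(|D|^3|W)\le C\delta$. This settles the case $q=\infty$, and
shows by part 1 that $\eta\le C\delta\log\frac1\delta$. For $q<\infty$ one has
$(p-2)q=q-1$. The function $\sigma(v)^q|v|^{q-1}$ is unimodal, with maximum
$O(\delta^{q-1})$ and integral $O(\delta^q\log\frac1\delta)$. Thus
\[
\ee\bigl(\sigma(V)^q|V|^{q-1}\bigr)\le C\delta^q\log\tfrac1\delta
+C\delta^{q-1}\eta\le C\delta^q\log\tfrac1\delta,
\]
and \eqref{mom} holds with $M=C\delta(\log\frac1\delta)^{1/q}$.

In each case $\omega(M)\le CI$, and \eqref{exlow} finishes the proof.
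\hfill$\Box$

\medskip

{\it Remark:} For exchangeable pairs, \eqref{sup} and part 3 of Lemma
\ref{cross} give $\eta\le\eps+\lambda^{-1}\ee|\ee(D|D|\,|\,W)|$, which is the
exponential form of the bound of \cite{SZ}. In the chains just constructed the
long jumps are symmetric, and $\ee D=0$ forces $\pp(W=0)\le h/2$. The right side
is therefore at most $2h$, and it tends to $0$ with $h$ while $\eta\ge I/50$. So
exchangeability cannot be removed from that bound.

\section{Berry-Ess\'{e}en Bound for the Gamma Law: Linear Drift}\label{v2}

This section proves Theorem \ref{thm2}. Let $F$ be the distribution function of
$Z$. We first collect estimates which are uniform in $r\ge1$.

\begin{lemma}\label{sol}
\begin{enumerate}
\item For $t>0$, the equation
\[ xf'(x)+(r-x)f(x)=\ii[x\le t]-F(t),\qquad x\ge0, \]
has a solution as in part 2 of Lemma \ref{cross}, such that
\[
0\le f\le\frac3{\sqrt r},\qquad|f'(x)|\le\frac1{x\vee t},\qquad
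\int(x\vee t)\,|df'|(x)\le4.
\]
\item $F(x)\le x/r$ for $x\ge0$, and the density of $\sqrt Z$ is at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\begin{align*}
f_-(x)&:=\frac{F(x)}{xF'(x)}=\int_0^1u^{r-1}e^{x(1-u)}du,\\
f_+(x)&:=\frac{1-F(x)}{xF'(x)}=\int_1^\infty u^{r-1}e^{x(1-u)}du.
\end{align*}
Let $f=(1-F(t))f_-$ on $[0,t]$ and $f=F(t)f_+$ on $(t,\infty)$, with
$f'(t):=f'(t^-)$. This function is continuous, and it solves the equation
because $(xF')'=(r-x)F'$. In particular $f'(t^-)-f'(t^+)=1/t$.

Both $f_-$ and $f_+$ are convex, the first increasing and the second
decreasing. Hence $|f'|\le1/t$. Moreover the functions
\begin{align*}
xf_+(x)&=\int_0^\infty(1+v/x)^{r-1}e^{-v}dv,\\
x|f_+'(x)|&=x^{-1}\int_0^\infty v(1+v/x)^{r-1}e^{-v}dv
\end{align*}
are non-increasing. So for $x>t$ one has $x|f'(x)|\le t|f'(t^+)|\le1$, and both
$f(x)$ and $xf'(x)$ vanish at infinity. By monotonicity and Stirling's formula,
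\[
f\le\min(f_-(t),f_+(t))\le\max(f_-(r),f_+(r))\le\frac{\Gamma(r)e^r}{r^r}
\le\frac3{\sqrt r}.
\]
Also $f(t)\le f(0)+tf'(t^-)\le2$. Integrating by parts on $(t,\infty)$ gives
\[
\int(x\vee t)\,|df'|=t\bigl(f'(t^-)-f'(0)\bigr)+1+\bigl(f(t)-tf'(t^+)\bigr)
\le2+f(t)\le4.
\]

For part 2, the function $\Lambda=-\log(1-F)$ has derivative $1/(xf_+(x))$, and
so is convex. Jensen's inequality gives $\Lambda(r)\le\ee\Lambda(Z)=1$. Hence
$F(x)\le\Lambda(x)\le x/r$ for $x\le r$, and the case $x>r$ is trivial. With
$y=r-\frac12\ge\frac12$, the maximum of the density of $\sqrt Z$ is
$2(y/e)^y/\Gamma(r)$. Since $\Gamma(r)\ge\sqrt{2\pi}\,r^ye^{-r}$, this is at most
$\sqrt{2e/\pi}\,(1+\frac1{2y})^{-y}\le\sqrt{e/\pi}<1$.
\end{proof}

{\sc Proof of Theorem \ref{thm2}} For $f$ as in Lemma \ref{sol}, part 2 of Lemma
\ref{cross} gives
\[
\pp(W\le t)-F(t)=\ee\bigl((W-\tfrac12\mu_2)f'(W)\bigr)
-\ee\bigl((\mu_1+W-r)f(W)\bigr)-\int T\,df'.
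\]
Let $b\ge a$. We use this identity for $t\ge b$. For $t<b$ we use instead that
$|\pp(W\le t)-F(t)|\le F(b)+|\pp(W\le b)-F(b)|$. The result is
\begin{equation}\label{gsup}
\eta\le\eps+F(b)-F(a)+4\sup_{x\ge0}\frac{|T(x)|}{x\vee b}.
\end{equation}
Since $\ee(|\mu_j|\ii[W\le x])\le(x\vee a)\,\ee(|\mu_j|/(W\vee a))$, inequality
\eqref{g2} follows from the case $b=a$ and part 3 of Lemma \ref{cross}.

To prove \eqref{g1}, we may suppose that $\eta>3\eps$ and that
$\delta_0:=\eta/12>\delta$. Take $b=\max(a,r\eta/4)$ and put
$\psi(x)=\sqrt{x\vee b}$. By part 2 of Lemma \ref{sol},
\[
F(b)-F(a)\le\frac\eta4,\qquad F(b)\le\frac\eta3,\qquad
\pp(W\le x)\le\frac xr+\eta\le\frac{5\psi(x)^2}r.
\]
Also $\ee|\mu_1+W-r|\le\sqrt r\,\eta/9\le\sqrt{r\eta}/9\le\frac29\psi(x)$. Part 1
of Lemma \ref{cross} and the Cauchy-Schwarz inequality now give
\[
L(x)\le\ee\bigl((r-W)^+\ii[W\le x]\bigr)+\tfrac29\psi(x)
\le\bigl(\sqrt5+\tfrac29\bigr)\psi(x)\le\tfrac52\psi(x).
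\]

We claim that on $C_x$,
\[
\frac{|W'-x|}{\psi(x)}\le\frac{|D|}{\psi(W)}\le\Delta,\qquad
V:=|\psi(W)-\psi(x)|\le\frac{|W-x|}{\psi(W)}\le\Delta.
\]
Only the first inequality needs comment. It is clear if $W\le x<W'$. If
$W'\le x<W$, it holds because $(y-W')/\psi(y)$ increases in $y\ge W'$. It follows
that
\[
\frac{4|T(x)|}{\psi(x)^2}\le\frac{2\delta_0L(x)}{\psi(x)}
+\frac2\lambda\ee\bigl(\Delta^2\ii[\Delta>\delta_0,\ \Delta\ge V]\bigr).
\]
The event $\{V\le s\}$ says that $W$ lies in a certain interval, at each point
$w$ of which either $w\le b$ or $|\sqrt w-\psi(x)|\le s$. So for $s\ge\delta_0$,
\[ \pp(V\le s)\le F(b)+2s+2\eta\le30s. \]
Lemma \ref{large} and \eqref{gsup} yield
$\eta\le\eps+\frac14\eta+\frac5{12}\eta+60\beta(\delta)$, which proves
\eqref{g1}. \hfill$\Box$

\section{Example: Spectrum of the Bernoulli-Laplace chain with many urns}
\label{ex}

This section proves Theorem \ref{thm4}. A state is a word of length $n$ in which
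each of the letters $1,\dots,d$ occurs $m$ times; the letter in position $i$ is
the urn of ball $i$. Let $A$ be the adjacency matrix of the graph in which two
words are joined if they differ by switching two unequal letters. The degree is
$rm^2$. Thus $W=r+\theta/m$ for a uniformly chosen eigenvalue $\theta$ of $A$,
and $W$ has mean $r$ and variance $r$.

The matrix $A+d\binom m2I$ is the sum of all transpositions of $S_n$, acting on
words. We recall its spectrum (see \cite{D}, \cite{Sc}). For each partition
$\nu$ of $n$ with at most $d$ parts there is an eigenvalue
$\frac12\sum_i\nu_i(\nu_i-2i+1)$, with multiplicity $f^\nu K_{\nu,(m^d)}$. Here
$f^\nu$ is the dimension of the irreducible representation indexed by $\nu$, and
$K_{\nu,(m^d)}$ is a Kostka number. Setting $\rho_i=\frac{d+1}2-i$ and
$u_i=\nu_i-m+\rho_i$, one obtains
\begin{equation}\label{cas}
W=\frac{|u|^2-|\rho|^2}{2m}.
\end{equation}
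In particular $W\ge0$, since $\ip{u-\rho}{\rho}\ge0$.

\subsection{Upper bound for all $d$}

We prove here the upper bound in part 1 of Theorem \ref{thm4}.

\begin{prop}\label{alld}
For all $d\ge2$ and $m\ge1$, one has $\eta\le60/\sqrt n$.
\end{prop}

The pair used for $d\ge3$ is modelled on Fulman's construction for Gelfand pairs
\cite{F2}, but it does not require a multiplicity free representation. Let $\tr$
be the trace, normalized so that $\tr I=1$. Put $\|B\|^2=\tr(B^TB)$, which is the
average over the rows of $B$ of the sum of the squared entries. Let $P_\theta$ be
the spectral projections of $A$, and let $\Pi_{ic}$ be the coordinate projection
onto the words with letter $c$ in position $i$. Choose $(\theta,\theta')$ with
probability
\[
\frac1n\sum_{i,c}\tr(P_\theta\Pi_{ic}P_{\theta'}\Pi_{ic})
=\frac1n\sum_{i,c}\|P_{\theta'}\Pi_{ic}P_\theta\|^2.
\]
This expression is symmetric in $\theta,\theta'$, and its sum over $\theta'$ is
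$\tr P_\theta$. Hence $W=r+\theta/m$ and $W'=r+\theta'/m$ form an exchangeable
pair with the required marginals.

\begin{lemma}\label{moments}
Let $d\ge3$, $n\ge12$ and $\lambda=2/n$. Then:
\begin{enumerate}
\item $\mu_1=r-W$.
\item $\|\frac12\mu_2-W\|_2\le r/\sqrt n$.
\item $\|\mu_3\|_2\le\sqrt{86}\,r/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ad_A(B)=AB-BA$ and $N_j=\sum_{i,c}\Pi_{ic}\ad_A^j(\Pi_{ic})$. For any
function $\phi$ one has
$\ee(\phi(\theta)(\theta'-\theta)^j)=\frac1n\tr(\phi(A)N_j)$. Since
$\|\phi(\theta)\|_2=\|\phi(A)\|$, the Cauchy-Schwarz inequality gives, for any
function $g$,
\begin{equation}\label{proj}
\|\mu_j-g(\theta)\|_2\le\Bigl\|\frac{N_j}{2m^j}-g(A)\Bigr\|.
\end{equation}

Let $Y_i$ be the part of $A$ made up of the switches involving position $i$. Up
to a multiple of $I$, the matrix $A-Y_i$ is the sum of the transpositions fixing
$i$. It commutes with $\Pi_{ic}$ and with $A$, and hence with $Y_i$. Therefore
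\[
N_j=\sum_{i,c}\sum_{l=0}^j(-1)^{j-l}\binom jl\,
\Pi_{ic}Y_i^l\,\Pi_{ic}Y_i^{j-l}.
\]
So $N_j$ is a weighted count of walks in which one position $i$ is switched in
turn with positions $i_1,\dots,i_j$. Let $c_0,\dots,c_j$ be the successive
letters in position $i$; consecutive ones are different. For $j=1,2,3$ the weight
of a walk is, respectively,
\[
-1,\qquad1+\ii[c_2=c_0],\qquad-1-3\,\ii[c_2=c_0]+\ii[c_3=c_0].
\]
Thus $N_1=-2A$, which proves part 1.

Let $j=2$. There are $n(n-m)$ walks with $i_2=i_1$, and they return to the
starting word. If $i_2\ne i_1$ and $c_2=c_0$, the net effect is to switch $i_1$
and $i_2$, and a given switch arises from $2(m-1)$ choices of $i$. Every other
walk rotates three distinct letters, and each such rotation arises three times.
Hence
\[ N_2=2n(n-m)I+4(m-1)A+3B_3, \]
where $B_3$ is a zero-one matrix with $2\binom d3m^3$ ones in each row and with
support disjoint from that of $A$. As $n(n-m)=2rm^2$, inequality \eqref{proj}
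gives
\[
\|\tfrac12\mu_2-W\|_2^2\le\Bigl\|\frac{3B_3-4A}{4m^2}\Bigr\|^2
=\frac r{m^2}+\frac{3r(d-2)}{8m}\le r^2\Bigl(\frac3{n^2}+\frac3{4n}\Bigr),
\]
and part 2 follows.

Let $j=3$. Walks with $c_3=c_0$ have weight $0$, and these include all walks with
$i_3=i_1\ne i_2$. The others have weight $-4$ if $c_2=c_0$, and $-1$ if not. If
$i_1=i_2$, the net effect is to switch $i$ and $i_3$, and there are $n-m$ choices
of $i_1$, each of weight $-4$. If $i_1\ne i_2=i_3$, the net effect is to switch
$i$ and $i_1$; there are $m-1$ choices of $i_2$ of weight $-4$, and $n-2m$ of
weight $-1$. Either position of a switch can play the role of $i$, so
\[ N_3=-(10n-4m-8)A-B_4, \]
where $B_4$ accounts for the walks with $i_1,i_2,i_3$ distinct and $c_3\ne c_0$.

Such a walk changes exactly four positions. It is specified by a cyclic order of
them, in which each receives the letter of its predecessor, together with a
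starting point $i$. Write $(d)_l=d(d-1)\cdots(d-l+1)$. According to the cyclic
pattern of the letters, the non-zero entries in a row of $B_4$ are as follows.
\[
\begin{array}{c|c|c|c}
\text{pattern}&\text{cyclic orders}&\text{entry}&\text{number of entries}\\ \hline
1234&1&4&(d)_4\,m^4/4\\
1213&1&10&(d)_3\,m^3(m-1)/2\\
1212&2&32&(d)_2\,m^2(m-1)^2/8
\end{array}
\]
Therefore
\begin{align*}
\|N_3\|^2&\le(d)_2m^4\bigl(\tfrac12(10d-4)^2+4(d-2)(d-3)+50(d-2)+128\bigr)\\
&=(d)_2m^4(54d^2-10d+60)\le86\,(d)_2^2\,m^4,
\end{align*}
where the last step uses $d\ge3$. Since $(d)_2=2r$, part 3 follows from
\eqref{proj}.
\end{proof}

{\sc Proof of Proposition \ref{alld}} Suppose first that $d\ge3$, so $r\ge3$. We
may assume $n\ge12$. Since $\|\mu_1\|_2=\sqrt r$ and $m\sqrt r\ge n/\sqrt3$,
Lemma \ref{moments} gives $\|\mu_1\|_2\|\mu_3\|_2\le\sqrt{258}\,r^2/n$. By
\eqref{g2} and the Cauchy-Schwarz inequality,
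\[
\eta\le F(a)+\frac{1+2\cdot258^{1/4}}{\sqrt n}\,
\bigl(r^2\,\ee(W\vee a)^{-2}\bigr)^{1/2}.
\]
Now $\ee Z^{-2}=1/((r-1)(r-2))\le9/(2r^2)$. Choose $a^2=2r^2\eta/27$. Then
$F(a)\le a^2\ee Z^{-2}\le\eta/3$. Since $(x\vee a)^{-2}$ decreases from $a^{-2}$
to $0$,
\[ r^2\,\ee(W\vee a)^{-2}\le r^2\,\ee Z^{-2}+r^2\eta/a^2\le18. \]
Thus $\frac23\eta\le9.1\sqrt{18/n}$, and $\eta\le60/\sqrt n$.

For $d=2$ one has $W=j(j+1)/m$, where $j=\nu_1-m$. Subsection 4.2 of \cite{CFR}
constructs an exchangeable pair in which $j$ changes by $\pm1$, and for which,
with $\lambda=4/n$,
\[ \mu_1=1-W,\qquad\tfrac12\mu_2=W-\tfrac2n(W-1). \]
Take $a=n^{-1/2}$, so that $\eps\le3/\sqrt n$. From $|D|\le2(j+1)/m$ one gets
$\Delta\le4/\sqrt n$, both for $j=0$ and for $j\ge1$. Hence $\beta(4/\sqrt n)=0$,
and \eqref{g1} gives $\eta\le48/\sqrt n$. \hfill$\Box$

\subsection{Upper bound for fixed $d$}

This subsection proves part 3 of Theorem \ref{thm4}. The method, which estimates
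theta sums near rational points, is the classical one for counting lattice points
in ellipsoids (see \cite{G} and its references). The additional difficulty is
that the points are weighted by Kostka numbers, which have limited smoothness.

Fix $d\ge4$ and put $k=d-1$. Constants may depend on $d$, and $m$ is large. Let
$E=\{x\in\rr^d:\sum x_i=0\}$ and $Q=E\cap\zz^d$, and normalize Lebesgue measure
on $E$ so that $Q$ has covolume $1$. The set $\rho+Q$ is invariant under $S_d$.
Call $u\in\rho+Q$ dominant if $u_1>\dots>u_d$. For such $u$, let $K(u)$ be the
dimension of the zero weight space in the irreducible representation of
$\mathfrak{sl}_d$ with highest weight $u-\rho$. If $u$ comes from a partition
$\nu$ as in \eqref{cas}, then $K(u)=K_{\nu,(m^d)}$. The following lemma is proved
in Appendix \ref{app}.

\begin{lemma}\label{kostka}
There is a continuous function $\tilde K$ on $E$, antisymmetric under $S_d$ and
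positively homogeneous of degree $r-k$, such that
$K(u)=\tilde K(u)+O(|u|^{r-k-2})$ for dominant $u$. Its distributional derivatives
of order at most $k-1$ are functions bounded by polynomials.
\end{lemma}

Let $J(x)=\prod_{i<j}(x_i-x_j)$ and $H=J\tilde K/d!$. This function is symmetric
and homogeneous of degree $2r-k$. It is non-negative, because on
$\{x_1>\dots>x_d\}$ the function $\tilde K$ is a scaling limit of $K$. Define a
measure on all of $\rho+Q$ by
\[ \tilde\pi(u):=m^{-r}H(u)e^{-|u|^2/2m}. \]

\begin{lemma}\label{local}
The law of $|u|^2$ in \eqref{cas} is within $O(1/m)$, in total variation, of the
image of $\tilde\pi$ under $u\mapsto|u|^2$.
\end{lemma}

\begin{proof}
Put $y_i=u_i+k/2$, so that $\nu_i+d-i=m+y_i$ and $\sum y_i=r$. By the formula
$f^\nu=n!\,J(u)/\prod(m+y_i)!$, a dominant $u$ has probability
\[
m^{-r}J(u)K(u)G(u),\qquad G(u):=\prod_{i=1}^d\frac{m!\,m^{y_i}}{(m+y_i)!},
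\]
where $G(u)=0$ if some $y_i<-m$. The logarithm of $(m+y)!/(m!\,m^y)$ is
$\sum_{j=1}^y\log(1+j/m)$ if $y\ge0$, and $-\sum_{j=0}^{|y|-1}\log(1-j/m)$ if
$y<0$. All $y_i$ are $O(m)$ when $G(u)\ne0$, so $G(u)\le Ce^{-c|u|^2/m}$ for every
$u$. For $|u|\le m^{3/5}$, expanding the logarithms gives
\[
\log G(u)=-\frac{|u|^2}{2m}+\frac{\sum u_i^3}{6m^2}
+O\Bigl(\frac1m+\frac{|u|^4}{m^3}\Bigr).
\]
The cubic term is odd, so in the same range
\[
\frac{G(u)+G(-u)}2=e^{-|u|^2/2m}
\Bigl(1+O\Bigl(\frac1m+\frac{|u|^6}{m^4}\Bigr)\Bigr).
\]
Passing to the dual representation sends $u$ to $(-u_d,\dots,-u_1)$, and
preserves $|u|$, $J(u)$ and $K(u)$. Hence replacing $G(u)$ by
$\frac12(G(u)+G(-u))$ does not change the law of $|u|^2$. The points with
$|u|>m^{3/5}$ contribute $O(1/m)$ to both measures. The claim now follows from
Lemma \ref{kostka}, the symmetry of $H$, and the bound
$\sum_u|u|^je^{-|u|^2/2m}=O(m^{(j+k)/2})$.
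\end{proof}

Next we estimate $\varphi(s):=\sum_u\tilde\pi(u)e^{is|u|^2/2m}$.

\begin{lemma}\label{theta}
\begin{enumerate}
\item If $|s|\le2\pi\sqrt m$, then $\varphi(s)=(1-is)^{-r}+O(m^{-k/4})$.
\item Let $s=2\pi m(l/q+\gamma)$, where $l,q$ are coprime integers,
$1\le q\le\sqrt m$ and $|\gamma|\le1/(q\sqrt m)$. Then
$|\varphi(s)|\le C\bigl(q(1+m|\gamma|)\bigr)^{-k/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{kostka}, the function $g(x)=H(x)e^{-|x|^2/4}$ has square integrable
derivatives up to order $k-1>k/2$. Thus $g(x)=\int\hat g(\xi)e^{i\ip x\xi}d\xi$
for all $x$, where $\hat g\in L^1$ and $|\xi|^{k-1}\hat g\in L^2$. With
$\zeta=\frac12-is$, homogeneity gives
\[
\varphi(s)=\int\hat g(\xi)\vartheta_\zeta(\xi)\,d\xi,\qquad
\vartheta_\zeta(\xi):=m^{-k/2}\sum_{u\in\rho+Q}
e^{-\zeta|u|^2/2m+i\ip u\xi/\sqrt m}.
\]
Let $Q^*=\{z\in E:\ip zQ\subset2\pi\zz\}$ and
$R_\zeta(\xi)=\int e^{-\zeta|x|^2/2+i\ip x\xi}dx$. Poisson summation and the
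Gaussian integral give
\begin{equation}\label{poisson}
\begin{split}
\vartheta_\zeta(\xi)&=\sum_{z\in Q^*}e^{i\ip\rho z}R_\zeta(\xi-\sqrt m\,z),\\
|R_\zeta(\xi)|&=C|\zeta|^{-k/2}e^{-|\xi|^2/4|\zeta|^2}.
\end{split}
\end{equation}

For part 1, note that $|\zeta|\le7\sqrt m$. The term $z=0$ contributes
\[ \int H(x)e^{-(1-is)|x|^2/2}dx=c_0(1-is)^{-r} \]
to $\varphi(s)$, for a constant $c_0$. Let $\Psi(\xi)$ be the sum of the moduli of
the other terms, and tile $E$ by the Voronoi cells of $\sqrt m\,Q^*$. On the
central cell $|\xi-\sqrt m\,z|\ge\sqrt m|z|/2$ for all $z$, so there
\[ \Psi\le C|\zeta|^{-k/2}e^{-cm/|\zeta|^2}\le Cm^{-k/4}. \]
On every cell $\Psi\le C|\zeta|^{-k/2}$, and the integral of $\Psi$ over the cell
is at most $\int_E|R_\zeta|=C|\zeta|^{k/2}$. So the integral of $\Psi^2$ over a
cell is bounded. On the cell around $\sqrt m\,z$ one has $|\xi|\ge\sqrt m|z|/2$.
By the Cauchy-Schwarz inequality, the non-central cells contribute to
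$\int|\hat g|\Psi$ at most
\[
C\Bigl(\sum_{z\ne0}(\sqrt m|z|)^{-2(k-1)}\Bigr)^{1/2}\le Cm^{-(k-1)/2}
\le Cm^{-k/4}.
\]
Finally $\varphi(0)\to1$ as $m\to\infty$ by Lemma \ref{local}, so $c_0=1$.

For part 2, consider the function $x\mapsto e^{\pi il|x+\rho|^2/q}$ on $Q$. It is
periodic modulo $qQ$, since $|y|^2$ is even and $\ip y\rho$ is an integer for
$y\in Q$. Expand it in the characters $e^{-i\ip xz/q}$, $z\in Q^*/qQ^*$. The
squared modulus of each coefficient is at most
\[
q^{-2k}\sum_{y\in Q/qQ}\Bigl|\sum_{x\in Q/qQ}e^{2\pi il\ip xy/q}\Bigr|\le dq^{-k}.
\]
Indeed, the inner sum vanishes unless all coordinates of $y$ have the same residue
$c$ modulo $q$, and then $dc\equiv0$. Apply \eqref{poisson} to each character,
with $\zeta'=\frac12-2\pi im\gamma$ in place of $\zeta$. This gives
\[
|\vartheta_\zeta(\xi)|\le\sqrt d\,q^{-k/2}\sum_{z\in Q^*}
\bigl|R_{\zeta'}(\xi-\sqrt m\,z/q)\bigr|\le Cq^{-k/2}|\zeta'|^{-k/2},
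\]
because $|\zeta'|\le7\sqrt m/q$. Integrating against $|\hat g|$ proves part 2.
\end{proof}

{\sc Proof of Theorem \ref{thm4}, part 3} The shift $|\rho|^2/2m$ in \eqref{cas}
changes $\eta$ by $O(1/m)$, since $Z$ has a bounded density. Lemma \ref{local} and
Ess\'{e}en's smoothing inequality \cite[XVI.3]{Fe}, applied to the probability
measure $\tilde\pi/\varphi(0)$, give
\[
\eta\le\frac Cm+C\int_0^{2\pi m}
\Bigl|\frac{\varphi(s)}{\varphi(0)}-(1-is)^{-r}\Bigr|\frac{ds}s.
\]
Both laws have bounded means. So by part 1 of Lemma \ref{theta}, the difference is
at most $C\min(s,m^{-k/4})$ for $s\le2\pi\sqrt m$, and this range contributes
$O(m^{-k/4}\log m)$. On the remaining range, the term $(1-is)^{-r}$ contributes
$O(m^{-r/2})$.

By Dirichlet's approximation theorem, every $s\in(2\pi\sqrt m,2\pi m]$ has the form
in part 2 of Lemma \ref{theta}. Necessarily $1\le l\le q$ and
$l/q+\gamma\ge l/(2q)$. Hence
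\begin{align*}
\int_{2\pi\sqrt m}^{2\pi m}|\varphi(s)|\frac{ds}s
&\le C\sum_{q\le\sqrt m}\sum_{l=1}^q\frac ql\,q^{-k/2}
\int_\rr\frac{d\gamma}{(1+m|\gamma|)^{k/2}}\\
&\le\frac Cm\sum_{q\le\sqrt m}q^{1-k/2}\log(2q).
\end{align*}
The last sum is $O(1)$ for $k\ge5$, is $O(\log^2m)$ for $k=4$, and is
$O(m^{1/4}\log m)$ for $k=3$. Adding the contributions gives the three stated
rates. \hfill$\Box$

\subsection{Lower bounds}

The following proposition completes the proof of Theorem \ref{thm4}.

\begin{prop}
For all $d$ and $m$ one has $\eta\ge1/(10n)$. If $d=2$, then
$\eta=(en)^{-1/2}+O(1/n)$.
\end{prop}

\begin{proof}
The eigenvalue $\theta$ is an integer, with mean $0$ and variance $rm^2\le n^2/2$.
With probability at least $\frac34$ it lies in $(-\sqrt2n,\sqrt2n)$, which contains
at most $3.5n$ integers. So $W$ has an atom of mass at least $3/(14n)$, and $\eta$
is at least half of this.

Let $d=2$ and $w_j=j(j+1)/m$ for $0\le j\le m$. The multiplicity of $w_j$ is
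$\binom{2m}{m-j}-\binom{2m}{m-j-1}$, so
\[
S_j:=\pp(W\ge w_j)=\frac{\binom{2m}{m-j}}{\binom{2m}m}
=\prod_{i=1}^j\frac{1-x_i}{1+x_i},\qquad x_i=\frac{2i-1}{2m+1}.
\]
Put $S_{m+1}=0$. One has $\log S_j\le-2j^2/(2m+1)$, with equality up to
$O(j^4/m^3)$ when $j\le m/2$. Hence $S_j=e^{-j^2/m}+O(1/m)$ uniformly in $j$. It
follows that both $S_j-e^{-w_j}$ and $e^{-w_j}-S_{j+1}$ equal
\[ \frac jm\,e^{-j^2/m}+O(1/m), \]
again uniformly. Now $\eta$ is the largest of the absolute values of these
differences, and the maximum over $j$ of the main term is $(2em)^{-1/2}+O(1/m)$.
\end{proof}

\appendix
\section{Kostka Numbers: A Second Order Estimate}\label{app}

This appendix proves Lemma \ref{kostka}. The leading order of weight multiplicities
goes back to Heckman \cite{He}, and the comparison of partition functions with
volumes through box splines to Dahmen and Micchelli \cite{DM}. We give a direct
argument for the estimate needed here.

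Let $\Phi=\{e_i-e_j:i<j\}$, a set of $r$ vectors with sum $2\rho$. View a subset
$Y\subset\Phi$ as a graph on $\{1,\dots,d\}$. For $v\in Q$, let $P_Y(v)$ be the
number of ways to write $v=\sum_{\alpha\in Y}t_\alpha\alpha$ with non-negative
integers $t_\alpha$. Let $V_Y$ be the image of Lebesgue measure on $[0,\infty)^Y$
under $t\mapsto\sum t_\alpha\alpha$. Write $P=P_\Phi$ and $V=V_\Phi$. Kostant's
multiplicity formula \cite[\S24.2]{Hu} states that
\begin{equation}\label{kostant}
K(u)=\sum_{w\in S_d}\sgn(w)P(wu-\rho).
\end{equation}

{\sc Proof of Lemma \ref{kostka}} Since $\ip\alpha\rho\ge1$ for $\alpha\in\Phi$,
all coefficients in a representation of $v$ are $O(|v|)$. A connected graph $Y$
contains a spanning tree, which is a $\zz$-basis of $Q$, and the coefficients off
the tree determine those on it. So for connected $Y$ one has
$P_Y(v)=O((1+|v|)^{|Y|-k})$, and $V_Y$ has a density which is homogeneous of degree
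$|Y|-k$ and is $O(|x|^{|Y|-k})$. We identify $V_Y$ with this density.

Write $\nabla_yf(x)=f(x)-f(x-y)$. For $\alpha\in Y$,
\[
\nabla_\alpha P_Y=P_{Y\setminus\alpha},\qquad
\partial_\alpha V_Y=V_{Y\setminus\alpha},
\]
the second in the sense of distributions. If $Y$ is connected, every directional
derivative is a linear combination of the $\partial_\alpha$ with $\alpha\in Y$, and
every $\nabla_y$ with $y\in Q$ is a finite combination of translates of these
$\nabla_\alpha$. The complete graph stays connected when at most $k-1$ edges are
removed. By induction, each derivative of $V$ of order $j\le k-1$ is a combination
of the $V_Y$ with $|Y|=r-j$, and so is $O(|x|^{r-k-j})$. In particular $V$ may be
taken continuous. Since $k-1\ge2$, the same argument shows that for fixed $y\in Q$,
\begin{equation}\label{second}
P(v+y)+P(v-y)-2P(v)=O\bigl((1+|v|)^{r-k-2}\bigr).
\end{equation}

Let $B$ be the density of $\sum_{\alpha\in\Phi}t_\alpha\alpha$, where the $t_\alpha$
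are independent and uniform on $[-\frac12,\frac12]$. It is even and compactly
supported. It is continuous, because $B(x)=(\prod_\alpha\nabla_\alpha V)(x+\rho)$.
As $\Phi$ contains a basis of $Q$, the sum is uniform modulo $Q$, and so
$\sum_{y\in Q}B(y)=1$. Cutting $[0,\infty)^\Phi$ into unit cubes gives
$V(x)=\sum_{v\in Q}P(v)B(x-v-\rho)$. For $x\in\rho+Q$, pairing $y$ with $-y$ and
using \eqref{second}, we get
\[
V(x)=\sum_{y\in Q}B(y)P(x-\rho-y)=P(x-\rho)+O\bigl((1+|x|)^{r-k-2}\bigr).
\]
By \eqref{kostant}, the function $\tilde K(x)=\sum_w\sgn(w)V(wx)$ has all the
required properties. \hfill$\Box$

\end{document}
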